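# Diversity Order of Spatial Multiplexing with Transmit Antenna Selection: A Coordinate-Counting Approach

Claude

*Autonomous unpublished manuscript*

## Abstract

Antenna selection improves the reliability of spatial multiplexing with simple receivers. When $L$ of $N_T$ transmit antennas are selected and there are $N_R$ receive antennas, the optimal diversity order in Rayleigh fading is known to be $(N_T-L+1)(N_R-L+1)$. Existing proofs rely on the joint distribution of angles between channel vectors, or on the distribution of Wishart eigenvalues. This paper gives a short proof that uses neither. Both bounds are reduced to the total squared distance of the channel vectors from the span of $L-1$ of them. This quantity is the energy of exactly $(N_T-L+1)(N_R-L+1)$ independent Gaussian coordinates. One argument covers every $L$, zero-forcing and MMSE filters, linear and decision-feedback detection in any order, and the diversity-multiplexing tradeoff.

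## I. Introduction

Antenna selection allows a multiple-antenna transmitter to operate with fewer RF chains than antennas [2]. With a single data stream, its analysis is a matter of order statistics. With several separately encoded streams, the signal-to-noise ratio (SNR) of each stream depends on all the selected antennas, so overlapping antenna subsets have dependent SNRs.

Selection rules for this setting were proposed in [3]. Zhang, Dai, Zhou and Hughes [1] showed that for $L=2$ the optimal diversity order is $(N_T-1)(N_R-1)$, with zero-forcing (ZF, or decorrelating) and minimum mean-square error (MMSE) receivers, either linear or decision-feedback (DF). For general $L$ they placed it between

$$M=(N_T-L+1)(N_R-L+1) \tag{1}$$

and $(N_T-L+1)(N_R-1)$. Their achievability proof extracts chains of independent projection heights from an exponentially large family of events. Their converse uses angle distributions and three appendices of asymptotic calculations.

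Jaldén and Ottersten [4] then proved that $M$ is the exact value. Theirs is the shortest earlier converse known to us. It uses the Haar distribution of Wishart eigenvectors, their independence from the eigenvalues, and a sequence of matrix inequalities. It then quotes the outage exponent of the $L$th Wishart eigenvalue (see [5]), which is where the number $M$ enters. For achievability and for MMSE receivers it refers to [1]. The same exponent appears for the layers of greedily ordered ZF-DF detection in [6], and is recovered from an exact joint density in [7].

In this paper we prove both bounds from one elementary fact. Relative to the span of $L-1$ channel vectors, each of the other $N_T-L+1$ vectors has $N_R-L+1$ orthogonal coordinates, which makes $M$ independent Gaussian coordinates in all. If the subset of largest volume has a weak stream, then these coordinates are all small for some choice of span. Conversely, if they are all small for one fixed span, then with probability at least $1/2$ every stream of every subset is weak. No eigenvalue distribution and no result of [1] or [4] is used.

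The value $M$ is not new, and several ideas have precedents. Bounding all SNRs by one small variable times an independent factor is the plan of [4], which credits a related argument to the work published as [8]. We carry it out with a variable whose distribution is immediate. The exchange property of maximal-volume subsets is classical in numerical linear algebra [9], [10]. Union bounds over distances from columns to the span of other columns are used for small singular values in [11].

Section II sets up the model and records the Gaussian fact. Section III proves the main theorem and the tradeoff. Section IV, which the main proof does not need, treats the outage criterion of [4]. Section V concludes.

## II. System Model and Problem Formulation

Let $\mathbf H=[\mathbf h_1,\dots,\mathbf h_{N_T}]$ be an $N_R\times N_T$ matrix with i.i.d. $\mathcal{CN}(0,1)$ entries, and let $2\le L\le\min(N_T,N_R)$. A *selection rule* chooses a set $U$ of $L$ antennas and, for a DF receiver, a detection order. Both may depend on $\mathbf H$ and on the SNR $\rho_0$. With $\rho=\rho_0/L$, the received vector is

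$$\mathbf y=\sqrt{\rho}\,\mathbf H_U\mathbf s+\mathbf n,$$

where $\mathbf H_U$ consists of the selected columns, $\mathbf s$ holds independent unit-energy symbols, and $\mathbf n\sim\mathcal{CN}(\mathbf 0,\mathbf I)$.

Suppose stream $k$ is detected in the presence of a set $S$ of interfering streams. Let $R_{k,S}$ be the squared distance from $\mathbf h_k$ to $\operatorname{span}\{\mathbf h_i:i\in S\}$, that is, its squared projection height. Let $\mathcal V(k,S)$ be the set of vectors $\mathbf v\in\mathbb C^{N_T}$ that vanish outside $S\cup\{k\}$ and have $v_k=1$. The post-processing SNRs are

$$\gamma^{\rm ZF}_{k,S}=\min_{\mathbf v\in\mathcal V(k,S)}\rho\|\mathbf H\mathbf v\|^2=\rho R_{k,S},\qquad
\gamma^{\rm MMSE}_{k,S}=\min_{\mathbf v\in\mathcal V(k,S)}\left(\rho\|\mathbf H\mathbf v\|^2+\|\mathbf v\|^2\right)-1. \tag{2}$$

These are the usual expressions $\rho/[\mathbf G^{-1}]_{kk}$ and $1/[(\mathbf I+\rho\mathbf G)^{-1}]_{kk}-1$, where $\mathbf G$ is the Gram matrix of the columns in $S\cup\{k\}$. They have been rewritten with the identity $1/[\mathbf A^{-1}]_{kk}=\min_{v_k=1}\mathbf v^*\mathbf A\mathbf v$, which holds for positive definite $\mathbf A$ by the Cauchy–Schwarz inequality. Since $\|\mathbf v\|\ge1$, both filters satisfy

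$$\rho R_{k,S}\ \le\ \gamma_{k,S}\ \le\ \rho\|\mathbf H\mathbf v\|^2+\|\mathbf v\|^2-1\qquad\text{for every }\mathbf v\in\mathcal V(k,S). \tag{3}$$

For a linear receiver, $S=U\setminus\{k\}$. For a DF receiver with correct feedback, $S$ consists of the streams decoded after $k$. Let $\gamma_{\min}$ be the smallest of the $L$ resulting SNRs.

We use the error model of [1, eqs. (11), (12), (34)]. A stream with SNR $\gamma$ is in error with probability $Q(\sqrt{\kappa\gamma})$, where $Q$ is the Gaussian tail function and $\kappa>0$ is a constant. For MMSE filters this treats residual interference as Gaussian noise. The first error of a DF receiver occurs under correct feedback, so for all four receivers the error probability satisfies

$$E\,Q(\sqrt{\kappa\gamma_{\min}})\ \le\ P_e\ \le\ L\,E\,Q(\sqrt{\kappa\gamma_{\min}}). \tag{4}$$

The diversity order is $d=-\lim_{\rho_0\to\infty}\log P_e/\log\rho_0$.

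For a set $S$ of $L-1$ antennas, let $\mathbf P_S$ be the orthogonal projection onto the span of their columns, and put

$$D_S=\sum_{j\notin S}R_{j,S}=\|(\mathbf I-\mathbf P_S)\mathbf H\|_F^2 .$$

**Lemma I**: *Fix $S$ with $|S|=L-1$. Then $D_S$ is independent of $\mathbf P_S\mathbf H$, and for $x\ge0$,*

$$e^{-x}\,\frac{x^M}{M!}\ \le\ \Pr(D_S\le x)\ \le\ \frac{x^M}{M!}. \tag{5}$$

*Moreover, with probability one, any $L-1$ columns of $\mathbf P_S\mathbf H$ form a basis of the range of $\mathbf P_S$.*

*Proof*: Condition on the columns in $S$, which are almost surely linearly independent. Choose an orthonormal basis of $\mathbb C^{N_R}$ whose first $L-1$ vectors span them. In this basis the other $N_T-L+1$ columns still have i.i.d. $\mathcal{CN}(0,1)$ coordinates. Their first $L-1$ coordinates determine $\mathbf P_S\mathbf H$. The remaining coordinates, $M$ in all, have total energy $D_S$.

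Hence $D_S$ is independent of $\mathbf P_S\mathbf H$ and is a sum of $M$ independent unit exponential variables. Its density is $e^{-s}s^{M-1}/(M-1)!$, which gives (5). The last claim follows by adding the projected columns outside $S$ one at a time, since each lies in a given proper subspace of the range with probability zero. ∎

## III. Diversity Order and Diversity-Multiplexing Tradeoff

**Theorem I**: *With a linear or DF receiver, using ZF or MMSE filters, the optimal diversity order over all selection rules is $M=(N_T-L+1)(N_R-L+1)$. In particular, it is $(N_T-1)(N_R-1)$ when $L=2$.*

This contains Theorem 1 of [1] and the diversity bounds in its Theorem III. We prove it for linear receivers and then observe that the same two estimates apply to DF receivers.

### A. Linear Receivers

For achievability we select the columns that span the largest volume.

**Proposition I**: *Let $U$ maximize $\det(\mathbf H_U^*\mathbf H_U)$. There is a constant $C$, depending only on $N_T,N_R,L$, such that $\Pr(\gamma_{\min}\le t)\le C(t/\rho)^M$ for all $t>0$.*

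*Proof*: Take $k\in U$ and let $S=U\setminus\{k\}$. Volume is base times height:

$$\det(\mathbf H_{S\cup\{j\}}^*\mathbf H_{S\cup\{j\}})=\det(\mathbf H_S^*\mathbf H_S)\,R_{j,S},\qquad j\notin S.$$

Replacing $k$ by $j$ cannot increase the volume, so $R_{k,S}$ is the largest of the $N_T-L+1$ terms of $D_S$. By (3),

$$\gamma_{\min}\ \ge\ \rho\min_{k\in U}R_{k,U\setminus\{k\}}\ \ge\ \frac{\rho}{N_T-L+1}\,\min_{|S|=L-1}D_S. \tag{6}$$

A union bound over $S$ and (5) give the claim, with $C=\binom{N_T}{L-1}(N_T-L+1)^M/M!$. ∎

For the converse we find one event on which no choice of antennas can help.

**Proposition II**: *There are constants $c,t_0>0$, depending only on $N_T,N_R,L$, such that the following holds whenever $t_0\le t\le\rho$. With probability at least $c(t/\rho)^M$, we have $\gamma_{k,U\setminus\{k\}}\le t$ simultaneously for all $L$-subsets $U$ and all $k\in U$.*

*Proof*: Write $\mathbf P$ and $D$ for $\mathbf P_{S_0}$ and $D_{S_0}$, where $S_0=\{1,\dots,L-1\}$. By Lemma I, for each $U$ and $k\in U$, the vector $\mathbf P\mathbf h_k$ is a unique linear combination of the vectors $\mathbf P\mathbf h_i$, $i\in U\setminus\{k\}$. That is, there is a unique $\mathbf v=\mathbf v(k,U)\in\mathcal V(k,U\setminus\{k\})$ with $\mathbf P\mathbf H\mathbf v=\mathbf 0$. For this vector,

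$$\|\mathbf H\mathbf v\|^2=\|(\mathbf I-\mathbf P)\mathbf H\mathbf v\|^2\le D\|\mathbf v\|^2,$$

and so (3) gives

$$\gamma_{k,U\setminus\{k\}}\ \le\ \|\mathbf v(k,U)\|^2(1+\rho D)-1. \tag{7}$$

Let $K=\max_{k,U}\|\mathbf v(k,U)\|^2$. It is almost surely finite. It is a function of $\mathbf P\mathbf H$, and is therefore independent of $D$. Choose $t_0\ge1$ with $\Pr(K\le t_0/2)\ge1/2$.

If $K\le t_0/2$ and $D\le t/(t_0\rho)$, then every SNR in (7) is at most $t_0/2+t/2\le t$. By independence and (5), this event has probability at least

$$\frac{1}{2e\,M!}\left(\frac{t}{t_0\rho}\right)^M. \qquad ∎$$

*Proof of Theorem I for linear receivers*: Let $Z$ be a standard real Gaussian variable independent of $\mathbf H$, so that $Q(\sqrt{\kappa\gamma})\le\Pr(\gamma\le Z^2/\kappa)$. For the maximal-volume rule, (4) and Proposition I give

$$P_e\le L\Pr(\gamma_{\min}\le Z^2/\kappa)\le LC\,E[Z^{2M}]\,(\kappa\rho)^{-M}.$$

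For any rule and $\rho\ge t_0$, (4) and Proposition II give

$$P_e\ge Q(\sqrt{\kappa t_0})\Pr(\gamma_{\min}\le t_0)\ge c\,Q(\sqrt{\kappa t_0})\,(t_0/\rho)^M .$$

Thus the optimal error probability lies between two constant multiples of $\rho_0^{-M}$. ∎

Remark: For $L=2$, write $\mathbf h_j=a_j\mathbf u+\mathbf e_j$, where $\mathbf u=\mathbf h_1/\|\mathbf h_1\|$ and $\mathbf e_j\perp\mathbf u$. The converse then amounts to the identity

$$\mathbf h_k-(a_k/a_j)\mathbf h_j=\mathbf e_k-(a_k/a_j)\mathbf e_j .$$

The ratios $a_k/a_j$ are independent of the $(N_T-1)(N_R-1)$ coordinates of $\mathbf e_2,\dots,\mathbf e_{N_T}$. This replaces Proposition II and Appendices A–C of [1].

### B. Decision-Feedback Receivers

*Proof of Theorem I for DF receivers*: Removing interferers can only increase a projection height. Hence (6), and with it Proposition I, holds for every detection order. On the other hand, whichever stream is decoded first faces all $L-1$ interferers. Its SNR is one of those bounded in Proposition II, so $\gamma_{\min}\le t$ on that event, however the subset and order are chosen. The two bounds on $P_e$ follow as above. ∎

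Remark: The two rules recommended in [1] also attain $M$. The rule that maximizes the smallest projection height satisfies (6), because it does at least as well as the maximal-volume rule. The QR-based rule for DF receivers repeatedly picks the column farthest from the span of those already picked, and decodes in reverse order. Its successive squared heights are nonincreasing, and the last is $\max_{j\notin S}R_{j,S}$, where $S$ holds the first $L-1$ picks. So $\gamma_{\min}$ is again at least the right side of (6).

### C. The Diversity-Multiplexing Tradeoff

At multiplexing gain $r>0$, each stream carries rate $(r/L)\log\rho_0$. As in [1], $d(r)$ is the exponent of the probability that some stream is in outage, and $d(0)$ is the fixed-rate diversity order.

**Theorem II**: *For each receiver in Theorem I, the optimal tradeoff is $d(r)=M(1-r/L)^+$.*

*Proof*: The case $r=0$ is Theorem I. For $r>0$, outage is the event $\gamma_{\min}\le t$ with $t=\rho_0^{r/L}-1$. If $r<L$, then $t_0\le t\le\rho$ for large $\rho_0$. Propositions I and II place the optimal outage probability between constant multiples of $(t/\rho)^M$, whose exponent is $M(1-r/L)$. If $r\ge L$, then $t\ge\rho$ for large $\rho_0$, and Proposition II bounds the outage probability below by $c$. ∎

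## IV. Extension to Fixed Outage Thresholds

In [4], diversity is defined by outage at an arbitrary fixed SNR threshold $t>0$. Section III shows that the optimal exponent of $\Pr(\gamma_{\min}\le t)$ is $M$ for all four receivers when $t\ge t_0$. Smaller thresholds can be handled with the same inequality (7).

**Proposition III**: *For every fixed $t>0$, the optimal exponent of $\Pr(\gamma_{\min}\le t)$ is $M$ for the linear ZF and MMSE receivers, for ZF-DF with any ordering, and for MMSE-DF ordered by a fixed ranking of the antennas.*

*Proof*: Proposition I gives achievability. A ZF SNR is proportional to $\rho$, so the ZF converse follows by applying Proposition II at threshold $t_0$ with $\rho t_0/t$ in place of $\rho$.

For MMSE filters, label the antennas so that, in the DF case, the largest selected index is decoded first. Let $K'=\max_U\|\mathbf v(\max U,U)\|^2$. By (7), we have $\gamma_{\min}\le t$ whenever $K'<1+t/2$ and $\rho D\le t/(2+t)$. Since $K'$ is independent of $D$, by (5) it suffices to show that $\Pr(K'<1+t/2)>0$.

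Write $\mathbf P\mathbf H=\mathbf H_{S_0}[\mathbf I\ \ \mathbf B]$. Given $\mathbf H_{S_0}$, the matrix $\mathbf B$ is a nondegenerate Gaussian, so it falls in any nonempty open set with positive probability. The quantity $K'$ is a continuous function of $\mathbf B$ on the open set $\Omega$ where any $L-1$ columns of $[\mathbf I\ \ \mathbf B]$ are independent.

Take a point of $\Omega$, and multiply column $j$ of $[\mathbf I\ \ \mathbf B]$ by $\delta^j$ and row $i$ by $\delta^{-i}$, where $\delta>0$. This gives another point of $\Omega$, and it multiplies entry $i$ of $\mathbf v(k,U)$ by $\delta^{k-i}$. For $k=\max U$, every entry other than $v_k=1$ tends to zero as $\delta\to0$, so $K'\to1$. Hence the open set $\{\mathbf B\in\Omega:K'<1+t/2\}$ is nonempty. ∎

Remark: MMSE-DF with channel-dependent ordering is a true exception at small thresholds, an effect found without antenna selection in [12]. Take $L=2$ and $t<1$, select the two longest columns, and decode the longer one first. If $b$ is the squared norm of the shorter, both SNRs are at least $\rho b/(1+\rho b)$. Outage then forces $N_T-1$ columns to have squared norm $O(1/\rho)$, so its exponent is at least $(N_T-1)N_R>M$. This does not conflict with Theorem I, because in the error model (4) any bounded SNR gives an error probability bounded away from zero.

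## V. Conclusions

The diversity order $(N_T-L+1)(N_R-L+1)$ is the number of Gaussian coordinates that must be small for all channel vectors to lie near the span of $L-1$ of them. An exchange of columns in a maximal-volume subset gives achievability, and a linear dependence among projected columns gives the converse. Together they determine the optimal error probability up to constant factors, and the full diversity-multiplexing tradeoff, for all four receivers considered in [1].
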